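\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Independence of additive twists]{Independence of central values of additive twists along monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

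\begin{document}

\begin{abstract}
Let $L_\phi(x)$ be the central value of the additive twist by $x$ of the $L$-series of a Maa{\ss} or holomorphic cusp form. We determine the joint limit law of $L_\phi(b_1a^{k_1}/q),\dots,L_\phi(b_na^{k_n}/q)$, where $a$ runs over the units to a single modulus $q$ and the multipliers $b_j$ may vary with $q$. These values become independent and normally distributed, unless two of the exponents agree and the corresponding ratio $b_i/b_j$ has bounded height modulo $q$. The main tool is a quantitative rigidity argument, which derives the joint equidistribution of any number of rational points on low horocycles from their equidistribution in pairs. As an application, the $\theta$-coefficients of Mazur and Rubin are normally distributed for the real subfields of fixed index in $\Q(\zeta_q)$, $q$ prime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Central values}

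Let $\phi$ be a Maa{\ss} cusp form of integer weight for $\Gamma_0(N_0)$, whose nebentypus is a Dirichlet character. We follow the conventions of \cite[\S2]{DN}. In particular holomorphic forms are included, and the Fourier coefficients $a_\phi(m)$ have size $|m|^{-1/2}$ on average. For $x\in\Q$, we write $L_\phi(x)$ for the value at $s=1/2$ of the analytic continuation of
$$\sum_{m\ge1}a_\phi(m)\e(mx)m^{1/2-s}.$$
For holomorphic forms of weight $2$ these values are modular symbols, and Mazur and Rubin \cite{MR} conjectured that $L_\phi(a/q)/\sqrt{\log q}$ is asymptotically normal when $a$ is a random unit modulo $q$.

With an additional average over $q$, this was proved by Petridis and Risager \cite{PR}, and by Nordentoft \cite{No} in higher weight. Drappeau and Nordentoft \cite[Theorem 1.5]{DN} obtained the averaged statement for Maa{\ss} forms for $\SL(2,\Z)$, and conjectured that the average can be removed \cite[Conjecture 1.1 and \S7.3]{DN}. Their theorem was extended to cofinite Fuchsian groups by Bettin, Drappeau and Lee \cite{BDL}. Recently Kim and Lee \cite{KL} proved the Mazur--Rubin conjecture for individual denominators.

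These results describe the value at one fraction. In arithmetic applications one meets several fractions with the same denominator at once. For example, the heuristics of \cite{MR} concern sums of $L_\phi(ba/q)$ over all $b$ in a subgroup of $(\Z/q\Z)^\times$. In this paper we determine joint laws of this kind.

\subsection{Statement of results: independence}

For two cusp forms, put
$$c(\phi,\psi):=\lim_{X\to\infty}\frac1{\log X}\sum_{1\le m\le X}a_\phi(m)\overline{a_\psi(m)}.$$
By Rankin--Selberg theory, $c(\phi,\phi)>0$ for $\phi\ne0$. The \emph{height} of a unit $b$ modulo $q$ is
$$H_q(b):=\min\{|mm'|:\ m,m'\in\Z\smallsetminus\{0\},\ m'b\equiv m \bmod q\}.$$

\begin{thm}[Independence along monomial curves]\label{thm:main}
Fix a finite family $\cF$ of cusp forms as above, positive integers $k_1,\dots,k_n$, and $\theta<1$. Let $q\to\infty$ along any sequence of integers, and let $b_j=b_j(q)$ be units modulo $q$ such that
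\begin{equation}\label{eq:hyp}
H_q(b_i/b_j)\to\infty\qquad\text{whenever } i\ne j\text{ and }k_i=k_j.
\end{equation}
Let $a$ be uniformly distributed in $(\Z/q\Z)^\times$, or more generally in a coset of a subgroup of index at most $\exp((\log q)^\theta)$. Then the $n$ vectors
\begin{equation}\label{eq:vectors}
\Big(\frac{L_\phi(b_ja^{k_j}/q)}{\sqrt{\log q}}\Big)_{\phi\in\cF}\qquad(1\le j\le n)
\end{equation}
converge jointly, in law and with all mixed moments, to $n$ independent copies of the centered complex Gaussian vector $(Z_\phi)$ defined by
$$\EE Z_\phi\overline{Z_\psi}=2c(\phi,\psi),\qquad \EE Z_\phi Z_\psi=0.$$
\end{thm}

The case $n=1$, $k_1=1$ contains the fixed denominator conjectures of \cite{DN}. For a newform of weight $2$ it is the theorem of \cite{KL}, and for other forms it needs no essentially new idea. Our contribution is the case $n\ge2$.

\begin{rem}
Condition \eqref{eq:hyp} is needed for independence. Let $\phi$ be a Hecke eigenform of level $1$ and $p$ a fixed prime. Applying the theorem to $\cF=\{\phi(z),\phi(pz)\}$ shows that $L_\phi(a/q)$ and $L_\phi(pa/q)$ have limiting correlation $\lambda_\phi(p)/(p^{1/2}+p^{-1/2})$.
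\end{rem}

For prime moduli, joint normality requires no condition.

\begin{cor}\label{cor:any}
Let $q\to\infty$ through primes, and let $b_1,\dots,b_n$ be arbitrary units. Then the family \eqref{eq:vectors} is tight, and each of its limit laws is a centered Gaussian.
\end{cor}

\subsection{Statement of results: equidistribution}

Let $G=\SL(2,\R)$, $u(\xi)=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ and $\alpha(y)=\diag(y^{1/2},y^{-1/2})$. A \emph{site} is a triple $s=(k,b,y)$, where $k\ne0$ is an integer, $b$ is a unit modulo $q$, and $y>0$. It defines the points
$$x_s(a):=u(ba^k/q)\alpha(y)\in u(\Z)\backslash G,\qquad a\in(\Z/q\Z)^\times.$$
For $s'=(k',b',y')$ we put
$$\dist(s,s'):=\log H_q(b/b')+|\log(y/y')|\quad\text{if }k=k',$$
and $\dist(s,s')=\infty$ otherwise. This is symmetric and satisfies the triangle inequality.

We call $s_1,\dots,s_n$ \emph{$Q$-equidistributed} if
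$$\big|\EE_{a\in\cA}\Psi(x_{s_1}(a),\dots,x_{s_n}(a))-\mu(\Psi)\big|\le Q^{-1}$$
for every coset $\cA$ of index at most $Q$, every $N\le Q$, and every function $\Psi$ on $(\Gamma_1(N)\backslash G)^n$ with $\|\Psi\|\le Q$. Here $\mu$ is the Haar probability measure, and $\|\Psi\|$ is the sum of the supremum norm and the Lipschitz constant.

\begin{thm}[Joint equidistribution]\label{thm:equi}
Fix $n,K\ge1$ and $\eps>0$. Let $q$ be sufficiently large, and $\sqrt{\log q}\le\lambda\le\log q$. Let $s_j=(k_j,b_j,y_j)$, $1\le j\le n$, be sites with
$$|k_j|\le K,\qquad q^{-1+\eps}\le y_j\le q^{-\eps},\qquad \dist(s_i,s_j)\ge\lambda\quad(i\ne j).$$
Then they are $Q$-equidistributed, with $Q=\exp(\lambda(\log\log q)^{-10n-1})$.
\end{thm}

\subsection{Arithmetic applications}

Let $q$ be prime, and let $\mathcal H$ be a subgroup of $(\Z/q\Z)^\times$ containing $-1$. If $\phi$ comes from an elliptic curve, the sums of $L_\phi(\cdot/q)$ over the cosets of $\mathcal H$ are, up to a period, the $\theta$-coefficients attached in \cite{MR} to the fixed field of $\mathcal H$ in $\Q(\zeta_q)$.

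\begin{cor}[$\theta$-coefficients]\label{cor:theta}
Let $\phi\ne0$ have real coefficients $a_\phi(m)$, $m\ge1$, and let $h\ge2$ be even. Let $q\to\infty$ through primes $q\equiv1\bmod h$, and let $\mathcal H$ be the subgroup of order $h$. Then
$$\frac1{\sqrt{2h\,c(\phi,\phi)\log q}}\sum_{b\in\mathcal H}L_\phi(ab/q),\qquad a\in(\Z/q\Z)^\times/\mathcal H,$$
converges in law to the standard normal distribution.
\end{cor}

The convergence of moments evaluates wide moments, in the sense of \cite{DN}, to a single modulus and with arbitrarily long twists. Let $L(\phi,\chi,s)=\sum_{m\ge1}a_\phi(m)\chi(m)m^{1/2-s}$, and let $\tau(\chi)$ be the Gau{\ss} sum.

\begin{cor}[Wide moments]\label{cor:wide}
Let $\phi\neq0$, let $q\to\infty$ through primes, and assume \eqref{eq:hyp}. Put $M_j(\chi)=\chi(b_j)\tau(\overline\chi)L(\phi,\chi,1/2)/(q-1)$. Then
$$\sum_{\substack{\chi_1,\psi_1,\dots,\chi_n,\psi_n\ne\mathbf 1\\ \prod_j(\chi_j\overline{\psi_j})^{k_j}=\mathbf 1}}\ \prod_{j=1}^nM_j(\chi_j)\overline{M_j(\psi_j)}\sim\big(2c(\phi,\phi)\log q\big)^n,$$
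where the sum is over characters modulo $q$.
\end{cor}

\subsection{Context and overview}

By \cite{DN}, $L_\phi(a/q)$ is the integral of a cusp form along the geodesic from $a/q$ to $\infty$. The upper half of this geodesic is governed by $a/q$, and the lower half by $a^{-1}/q$; see for instance \cite{ELS}. Kim and Lee \cite{KL}, and El-Baz, Str\"ombergsson and Wu \cite{ESW}, decouple the two halves with a bilinear estimate for Kloosterman sums. In Theorem \ref{thm:main} there are $2n$ halves, and bilinear estimates only compare them in pairs.

The law of $(x_{s_j}(a))_j$ is invariant under $a\mapsto ra$, which acts on each coordinate through a diagonal matrix. It therefore resembles a joining of higher rank diagonal actions, and the theorem of Einsiedler and Lindenstrauss \cite{EL} suggests that pairwise independence should force joint independence. That theorem gives no rate, whereas we have to save every power of $\log q$.

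Section \ref{sec:joint} contains a direct quantitative argument, inspired by the use of entropy in \cite{EL}. When $a$ is multiplied by a prime $p$, the point $x_{s_j}(a)$ moves to one of about $p^{|k_j|}$ Hecke neighbours. A correlation between the site $s_0$ and the other sites would allow us to recover all their moves from the move of $s_0$, up to a short list. This is impossible if $|k_0|<\sum_{j\ne0}|k_j|$.

It remains to treat one site, and two sites with $|k_1|=|k_2|$. This is done in Section \ref{sec:two}. For $k_1=-k_2$ we use the Kloosterman estimate. For $k_1=k_2$ we sum Fourier coefficients over a lattice, as Blomer and Michel \cite{BM} do for pairs of points at the critical height $y=1/q$. We avoid that height, and so can save a power of $q$. Section \ref{sec:normal} deduces Theorem \ref{thm:main} by the method of cumulants, in the manner of \cite{BG}. The corollaries are proved in Section \ref{sec:appl}.

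One expects a version of Theorem \ref{thm:main} for arbitrary rational functions of $a$, such as the pair $(a,a+1)$. We do not prove this, since our argument needs the multiplicative symmetry. We also obtain no rate of convergence in Theorem \ref{thm:main}, and no explicit range of growing $h$ in Corollary \ref{cor:theta}.

\subsection{Notation}

We write $\e(x)=\exp(2\pi ix)$, $T=\log q$ and $\cL=\log T$. The symbol $\EE$ denotes a uniform average; an average over $a$ is over $(\Z/q\Z)^\times$ unless stated otherwise. The letters $c$ and $C$ denote small and large positive constants, which may change from line to line. They and the implied constants may depend on the parameters fixed in the statement being proved, but never on $q$, on the multipliers $b_j$, or on the variable level $N$.

\section{Background}

\subsection{Functions on congruence quotients}

Fix a left invariant Riemannian metric on $G$. A \emph{congruence function} is a bounded Lipschitz function on $G$ which is left invariant under some $\Gamma(N)$. Its mean $\mu(f)$ over $\Gamma(N)\backslash G$ does not depend on $N$. Let $\cC(N)$ be the space of congruence functions invariant under $\Gamma_1(N)$. We put $\hgt(x)=\max_{\gamma\in\SL(2,\Z)}\operatorname{Im}(\gamma x i)$.

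If $\gamma\in\GL(2,\Q)$, $h\in\GL(2,\R)$ and $\det(\gamma h)=1$, then $f(\gamma\cdot h)$ is a congruence function with the same mean as $f$, and of norm $O(\|\Ad h\|\|f\|)$. For $r\in\Q^\times$ let $D_r=\diag(r,1)$ and $f^{[r]}(x)=f(D_rxD_r^{-1})$, so that
$$f^{[r]}(u(\xi)\alpha(y))=f(u(r\xi)\alpha(y)).$$
If $f\in\cC(N)$ and $r\neq0$, $g\ge1$, $j$ are integers, then $f^{[r]}\in\cC(N|r|)$ and $f(u(j/g)\,\cdot)\in\cC(Ng^2)$. For $f\in\cC(N)$ we write
$$\widehat f(m,y)=\int_0^1f(u(\xi)\alpha(y))\e(-m\xi)\,d\xi.$$

Let $\deg\gamma$ be the absolute value of the determinant of the primitive integral multiple of $\gamma$. We use three standard consequences of the known bounds towards the Ramanujan and Selberg conjectures; see \cite{COU} and \cite[\S9]{Ve}. If $f,f'$ are invariant under $\Gamma(N)$ and $\mu(f)=0$, then
\begin{align}
\mu(f(\gamma\cdot h)f')&\ll\|\Ad h\|^{-c}\|f\|\|f'\|,\label{eq:mix}\\
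\mu(f(\gamma\cdot h)f')&\ll N^C(\deg\gamma)^{-c}\|f\|_\infty\|f'\|_\infty.\label{eq:hecke}
\end{align}
For any $f\in\cC(N)$ and $0<y\le1$,
\begin{equation}\label{eq:horo}
\widehat f(0,y)=\mu(f)+O(N^Cy^c\|f\|).
\end{equation}
All constants here are absolute. By \eqref{eq:mix}, the average $f_Y=Y^{-1}\int_0^Yf(\cdot\,u(v))\,dv$ satisfies
\begin{equation}\label{eq:erg}
\mu(|f_Y-\mu(f)|^2)\ll Y^{-c}\|f\|^2\qquad(Y\ge1).
\end{equation}

We denote joint cumulants by $\kappa$. A cumulant is a polynomial in the joint moments, and it vanishes if the variables split into two independent non-empty groups. The next lemma is well known \cite{BG}. We give the proof because we need it uniformly in the level.

\begin{lemma}\label{lem:cum}
Fix $\ell\ge2$. For congruence functions $f_1,\dots,f_\ell$ we have, with respect to $\mu$,
$$\kappa\big(f_1(\cdot\,\alpha(e^{t_1})),\dots,f_\ell(\cdot\,\alpha(e^{t_\ell}))\big)\ll e^{-c\max|t_i-t_j|}\prod\|f_i\|.$$
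\end{lemma}

\begin{proof}
Assume that $\|f_i\|\le1$ and $t_1\le\dots\le t_\ell$. Let $A$ be a large constant, choose $i$ maximizing $(t_{i+1}-t_i)A^{-i}$, and put $g=t_{i+1}-t_i$. Then $g\gg t_\ell-t_1$ and $t_i-t_1\le g/(A-1)$. We may assume that $t_i=0$.

Let $F$ be a product of some of the variables of index at most $i$, and $F'$ a product of some of the others. Then $\|F\|\ll e^{g/(A-1)}$, and $F'(xu(v))=F'(x)+O(e^{-g/2})$ for $0\le v\le Y:=e^{g/2}$. By \eqref{eq:erg},
$$\mu(FF')=\mu(F_YF')+O(e^{-g/2})=\mu(F)\mu(F')+O(e^{-cg})$$
if $A$ is large enough. Hence the cumulant is $O(e^{-cg})$.
\end{proof}

\subsection{Central values as integrals}

By \cite[Proposition 5.1 and Lemmas 5.3, 5.4]{DN}, there is a linear combination $f_\phi$ of the lifts to $G$ of $\phi$ and of raised or lowered forms, such that
\begin{equation}\label{eq:period}
L_\phi(x)=I_{f_\phi}(x),\qquad I_f(x):=\int_0^\infty f(u(x)\alpha(y))\frac{dy}y.
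\end{equation}
The combination is chosen so that $\widehat{f_\phi}(\pm m,y)=a_\phi(\pm m)w^\pm_\phi(my)$ for $m\ge1$, where
$$w_\phi^\pm(y)\ll\min(y^c,y^{-1}),\qquad\int_0^\infty w^+_\phi(y)\frac{dy}y=1,\qquad\int_0^\infty w^-_\phi(y)\frac{dy}y=0.$$
Since $f_\phi$ is cuspidal, it lies in $\cC(N_0)$, has mean zero, and is $O(\hgt^{-1})$. For congruence functions of mean zero we define
$$\sigma(f,f')=\int_\R\mu\big(f(\cdot\,\alpha(e^t))f'\big)\,dt.$$

\begin{lemma}\label{lem:var}
We have $\sigma(f_\phi,\overline{f_\psi})=c(\phi,\psi)$ and $\sigma(f_\phi,f_\psi)=0$.
\end{lemma}

\begin{proof}
We have $\sum_{X\le|m|\le2X}|a_\phi(m)|^2\ll1$. Take any sequence $X\to\infty$ along which the quantities $(\log X)^{-1}\sum_{1\le m\le X}a_\phi(\pm m)\overline{a_\psi(\pm m)}$ converge, say to $c_\pm$. Apply \eqref{eq:horo} and Parseval's formula to $f_\phi(\cdot\,\alpha(e^t))\overline{f_\psi}$, and average over $y\in[1/X,1]$ with respect to $dy/y$. In the limit,
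$$\mu\big(f_\phi(\cdot\,\alpha(e^t))\overline{f_\psi}\big)=\sum_\pm c_\pm\int_0^\infty w_\phi^\pm(e^ty)\overline{w_\psi^\pm(y)}\frac{dy}y.$$
Integration over $t$ gives $c_+$. Without the conjugation, the same computation pairs $w_\phi^\pm$ with $w_\psi^\mp$, and both terms integrate to zero.
\end{proof}

\begin{lemma}\label{lem:split}
Fix $f\in\cC(N_0)$ with $\mu(f)=0$ and $f\ll\hgt^{-1}$. There is a unit $v$ modulo $q$, depending only on $q$ and $N_0$, with the following property. For units $\beta$ modulo $q$ in a given class modulo $(q,N_0)$,
$$I_f(\beta/q)=\int_0^Tf\big(u(\beta/q)\alpha(e^{-t})\big)dt+\int_0^Tf^*\big(u(v\beta^{-1}/q)\alpha(e^{-t})\big)dt+O(1).$$
Here $f^*$ depends on $q$ and on the class. It lies in $\cC(N)$ for some $N\ll1$, and satisfies $\|f^*\|\ll1$, $\mu(f^*)=0$ and $\sigma(f^*,f^*)=\sigma(f,f)$.
\end{lemma}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}\beta&*\\q&d\end{smallmatrix}\right)\in\SL(2,\Z)$ and $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
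$$u(\beta/q)\alpha(1/(q^2y))=\gamma u(-d/q)\alpha(y)\omega.$$
We use this on the part of \eqref{eq:period} below height $1/q$. In both parts the range $y\ge1$ contributes $O(1)$. The function $f(\gamma\,\cdot)$ depends only on $(q,d)$ modulo $N_0$.

Write $N_0=N_1N_2$ and $q=q_1q_2$, where $N_1$ and $q_1$ collect the primes which divide $N_0$ to a higher power than $q$. Then $q_1\mid N_1$, $N_2\mid q_2$, $(N_1,q_2)=1$ and $(q,N_0)=q_1N_2$. As $\beta$ varies in its class, we can keep $d$ in a fixed class modulo $N_0$, so that $f(\gamma\,\cdot)$ is fixed. This function is invariant under $u(r)$, where $r=N_1/q_1$, because $N_0\mid qr$.

Choose a unit $v\equiv-q_1N_1^{-1}\bmod q_2$. By the Chinese remainder theorem,
$$-\frac d{qr}=-\frac d{N_1q_2}\equiv\frac{v\beta^{-1}}q+\frac l{N_1}\pmod1,$$
with an integer $l$ which is constant on the class. We take
$$f^*(x)=f\big(\gamma D_ru(l/N_1)\,x\,D_r^{-1}\omega\big).$$
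It is invariant under $u(1)$ and under some $\Gamma(N)$ with $N\ll1$. The other properties follow from the invariance of $\mu$ and from $\alpha(y)\omega=\omega\alpha(1/y)$.
\end{proof}

\subsection{Two arithmetic estimates}

Let $\lambda_\pi(m)$ be the normalized Hecke eigenvalues of a cusp form or unitary Eisenstein series of level $N$ and spectral parameter $t_\pi$. For every $\delta>0$,
\begin{equation}\label{eq:fourth}
\sum_{m\le X,\ (m,N)=1}|\lambda_\pi(m)|^4\ll_\delta X^{1+\delta}N(1+|t_\pi|).
\end{equation}
In the Eisenstein and dihedral cases this follows from the divisor bound. Otherwise, by the exponent $7/64$ of \cite{KS}, the associated Dirichlet series at $s=1+\delta$ is bounded by a constant times $\zeta(s)L(s,\Ad\pi)^2L(s,\Ad\pi\times\Ad\pi)$, with the Euler factors at $N$ removed. One then applies \cite{GJ} and \cite{Li}.

Let $S(m,m';d)$ denote the Kloosterman sum.

\begin{thm}[{\cite[Theorem 1.2]{ESW}}]\label{thm:kl}
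For every $\eta>0$ there is $\delta>0$ with the following property. Let $w$ be a unit modulo $d$, and let $(A_m)$, $(B_{m'})$ be sequences supported on intervals of length at most $d^{1-\eta}$. Then
$$\sum_{(m,m',d)=1}A_mB_{m'}S(wm,m';d)\ll_\eta d^{1-\delta}\|A\|_2\|B\|_2.$$
\end{thm}

This extends an estimate of Shkredov \cite{Sh} for prime moduli; see also \cite[Proposition 3.3]{KL}. For general moduli it rests on the flattening theorem in Zhang's preprint \cite{Zh}.

\section{One and two sites}\label{sec:two}

\subsection{Fourier coefficients do not concentrate}

\begin{lemma}\label{lem:flat}
Fix $0<\delta<1$. Let $f\in\cC(N)$ with $\mu(f)=0$ and $\|f\|\le1$, and let $0<y\le1$. For any set $\mathcal S$ of $O(y^{-1+\delta})$ integers,
$$\sum_{m\in\mathcal S}|\widehat f(m,y)|^2\ll N^Cy^c.$$
\end{lemma}

\begin{proof}
Let $Y=y^{-\delta_1}$, where $\delta_1>0$ is small in terms of $\delta$. We first discard three sets of frequencies.

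The frequencies $|m|>Y/y$ contribute $O(Y^{-2})$, since $f(u(\xi)\alpha(y))$ has Lipschitz constant $O(1/y)$ in $\xi$.

For $|m|\le1/(10Yy)$ we have $\widehat f(m,y)\ll|\widehat{f_Y}(m,y)|$. By Parseval's formula, \eqref{eq:horo} for $|f_Y|^2$, and \eqref{eq:erg}, these frequencies contribute $O(Y^{-c}+(NY)^Cy^c)$.

The multiples of an integer $g$ are picked out by $f'=\EE_{j\bmod g}f(u(j/g)\,\cdot)$, and $\mu(|f'|^2)\ll N^Cg^{-c}$ by \eqref{eq:hecke}. By \eqref{eq:horo} they contribute $O(N^C(g^{-c}+g^Cy^c))$. If $(m,N^\infty)>Y$, then $m$ has a divisor $g\mid N^\infty$ with $Y<g\le NY$. Since $\sum_{g\mid N^\infty}g^{-c/2}\ll N$, all such $m$ together contribute $O(N^C(Y^{-c}+Y^Cy^c))$.

Each remaining frequency has the form $m=m_0m_1$, where $m_0\mid N^\infty$, $|m_0|\le Y$, $(m_1,N)=1$ and $Y^{-2}\ll m_1y\le Y$. At a cost $O(Y^{-2})$ we replace $f$ by its right convolution with a bump function of radius $1/Y$. Its derivatives of order $j$ are then $O_j(Y^j)$. The normalized Hecke operators on $\Gamma_1(N)\backslash G$ satisfy
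$$\widehat f(m_0m_1,y)=m_1^{-1/2}\,\widehat{T_{m_1}f}(m_0,m_1y).$$
Let $\Delta=1-\sum X_i^2$ for a basis $(X_i)$ of the Lie algebra. This operator commutes with $T_{m_1}$. The horocycle at height $m_1y$ lies in $\{\hgt\ll Y^2\}$, so the Sobolev inequality gives
$$\widehat f(m,y)\ll(NY)^Cy^{1/2}\|T_{m_1}\Delta f\|_{L^2(\mu)}.$$

Let $\nu$ be the spectral measure of $\Delta f$. It is carried by cusp forms and unitary Eisenstein series, since $\mu(f)=0$. Applying the Casimir operator shows that $\int(1+|t_\pi|)\,d\nu\ll Y^C$. By the Cauchy--Schwarz inequality,
$$\|T_{m_1}\Delta f\|_{L^2(\mu)}^4=\Big(\int|\lambda_\pi(m_1)|^2d\nu\Big)^2\ll Y^C\int|\lambda_\pi(m_1)|^4d\nu.$$
So by \eqref{eq:fourth} the remaining frequencies satisfy $\sum|\widehat f(m,y)|^4\ll(NY)^Cy^{1-\delta/2}$. Those in $\mathcal S$ therefore contribute $O((NY)^Cy^{\delta/4})$ to the sum in the lemma. All exponents $C$ in this proof are absolute, and the lemma follows if $\delta_1$ is small enough.
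\end{proof}

\subsection{Sums twisted by a character}

\begin{lemma}\label{lem:twist}
Fix $\eps>0$. Let $f_1,f_2\in\cC(N)$ with $\mu(f_1)=0$ and $\|f_i\|\le1$, let $w$ be a unit modulo $q$, and put
$$W(\beta)=f_1\big(u(\beta/q)\alpha(y_1)\big)f_2\big(u(w\beta^{\pm1}/q)\alpha(y_2)\big).$$
Assume one of the following.
\begin{enumerate}
\item[(a)] $f_2=1$ and $q^{-1}\le y_1\le q^{-\eps}$.
\item[(b)] The sign is $+$, $y_1,y_2\in[q^{-1+\eps},q^{-\eps}]$, and $\log H_q(w)+|\log(y_1/y_2)|\ge\eps T$.
\item[(c)] The sign is $-$, and $y_1,y_2\in[q^{-1+\eps},q^{-\eps}]$.
\end{enumerate}
Then $q^{-1}\sum_{\beta\bmod q}\chi(\beta)W(\beta)\ll N^Cq^{-c}$ for every character $\chi$ modulo $q$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be $\Z/q\Z$ in cases (a) and (b), and $(\Z/q\Z)^\times$ in case (c). We first show that
\begin{equation}\label{eq:complete}
\Sigma:=\frac1q\sum_{\beta\in\mathcal B}W(\beta)\ll N^Cq^{-c}.
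\end{equation}

In case (a) we have $\Sigma=\sum_{q\mid m}\widehat{f_1}(m,y_1)$. Each term is $O(N^Cy_1^c)$ by Lemma \ref{lem:flat}. The terms with $|m|>Yq$ contribute $O(Y^{-1/2})$, because $\sum m^2|\widehat{f_1}(m,y_1)|^2\ll q^2$. We take for $Y$ a small power of $q$.

In cases (b) and (c), put $Y=q^{\eps/20}$ and replace $\xi\mapsto f_i(u(\xi)\alpha(y_i))$ by its Fej\'er mean of degree $\lfloor Y/y_i\rfloor\le q^{1-\eps/2}$. The error is uniformly $O(T/Y)$. Let $A_m$ and $B_{m'}$ be the resulting coefficients. They are bounded in absolute value by $|\widehat{f_1}(m,y_1)|$ and $|\widehat{f_2}(m',y_2)|$.

In case (b) we may assume that $\mu(f_2)=0$, by case (a). The sum is now $\sum_{(m,m')\in\mathcal P}A_mB_{m'}$, where $\mathcal P$ is the set of points of the lattice $m+wm'\equiv0\bmod q$ in the box $|m|\le Y/y_1$, $|m'|\le Y/y_2$. Both coordinate projections are injective on $\mathcal P$. By Cauchy--Schwarz and Lemma \ref{lem:flat}, it suffices to prove that
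$$|\mathcal P|\ll q^{-\eps/5}/\min(y_1,y_2).$$
If $|\log(y_1/y_2)|\ge\eps T/2$, this follows from $|\mathcal P|\ll Y/\max(y_1,y_2)$. If $\mathcal P$ is not contained in a line, it follows from $|\mathcal P|\ll Y^2/(qy_1y_2)$. In the remaining case $H_q(w)\ge q^{\eps/2}$, and either $\mathcal P=\{0\}$, or $\mathcal P$ consists of multiples of a single lattice vector with non-zero coordinates. One of these coordinates is at least $q^{\eps/4}$ in absolute value, and the bound follows again.

In case (c) we may assume that $A_0=0$, by \eqref{eq:horo}. The sum is now $q^{-1}\sum A_mB_{m'}S(wm,m';q)$. We group the terms according to $g=(m,m',q)\le q^{1-\eps/2}$, and put $d=q/g$. Then
$$S(wm,m';q)=\frac{\varphi(q)}{\varphi(d)}S(wm/g,m'/g;d),$$
and $m/g$, $m'/g$ lie in intervals of length at most $3dq^{-\eps/2}\le d^{1-\eps/3}$. By Theorem \ref{thm:kl}, each $g$ contributes $O(d^{-\delta})=O(q^{-\eps\delta/2})$. This proves \eqref{eq:complete}.

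To insert $\chi$ we average over dilations, as in \cite{Ve}. Let $r,r'$ run over the primes in $[R,2R]$ which do not divide $q$, where $R$ is a small power of $q$. Substituting $r\beta$ for $\beta$ and applying Cauchy--Schwarz, we get
$$\Big|\frac1q\sum_\beta\chi(\beta)W(\beta)\Big|^2\le\EE_{r,r'}\Big|\frac1q\sum_{\beta\in\mathcal B}W(r\beta)\overline{W(r'\beta)}\Big|.$$
The inner sum has the same shape as $\Sigma$, with $f_1$ replaced by $f_1^{[r]}\overline{f_1^{[r']}}$. In cases (a) and (b), $f_2$ is changed in the same way. In case (c) it is replaced by $f_2^{[r']}\overline{f_2^{[r]}}$, and $w$ by $w/(rr')$. Subtracting the mean of the first function and using \eqref{eq:complete}, we bound the right-hand side by
$$\EE_{r,r'}\big|\mu\big(f_1^{[r]}\overline{f_1^{[r']}}\big)\big|+O((NR)^Cq^{-c}).$$
The first term is $O(N^CR^{-c})$ by \eqref{eq:hecke}, and the lemma follows.
\end{proof}

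For any function $W$ on the units, expansion in characters gives
\begin{equation}\label{eq:power}
\EE_a\chi(a)W(ba^k)=\sum_{\psi^k=\chi}\overline{\psi(b)}\,\EE_a\psi(a)W(a).
\end{equation}
For fixed $k\ne0$, the sum has at most $q^{o(1)}$ terms.

\begin{prop}\label{prop:one}
Fix $k\ne0$. Let $s=(k,b,y)$ with $q^{-1}\le y\le1$, and let $f\in\cC(N)$. For every character $\chi$ modulo $q$,
$$\EE_a\chi(a)\big(f(x_s(a))-\widehat f(0,y)\big)\ll N^Cq^{-c}\|f\|.$$
Consequently, for a coset $\cA$ of index $\iota$,
\begin{equation}\label{eq:one}
\EE_{a\in\cA}f(x_s(a))=\mu(f)+O\big(N^C(y^c+\iota q^{-c})\|f\|\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:power} we may take $k=b=1$ in the first estimate. For $y\le q^{-1/10}$ it follows from Lemma \ref{lem:twist}(a) and \eqref{eq:horo}. For larger $y$, the function $f(u(\xi)\alpha(y))-\widehat f(0,y)$ has integral zero and variation $O(q^{1/10}\|f\|)$. We then use partial summation, with the P\'olya--Vinogradov inequality or, for the principal character, M\"obius inversion.

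The function $\iota\mathbf 1_\cA$ is a sum of $\iota$ characters with coefficients of modulus $1$. Together with \eqref{eq:horo}, this gives \eqref{eq:one}.
\end{proof}

\subsection{Multipliers of small height}

Sites whose multipliers have ratios of small height can be merged, at the cost of raising the level.

\begin{lemma}\label{lem:merge}
Fix $n$ and $k\ne0$. Let $b_1,\dots,b_n$ be units with $\log H_q(b_i/b_1)\le\lambda$, where $\lambda\ge1$. There are a unit $b$, a divisor $g$ of $q$, and non-zero integers $r_i$, with
$$g,\ |r_i|,\ H_q(b_i/b)\le e^{O(\lambda)},$$
such that the following holds. For each class of units $a$ modulo $g$, there are $\xi_i\in g^{-1}\Z$ such that, for any $f_i\in\cC(N)$, the functions
$$\widetilde f_i(x):=f_i\big(u(\xi_i)D_{r_i}xD_{r_i}^{-1}\big),\qquad \widetilde f_i\in\cC(Ng^2|r_i|),$$
satisfy $f_i(x_{(k,b_i,y)}(a))=\widetilde f_i(x_{(k,b,y)}(a))$ for all $y$ and all $a$ in the class. If $\mu(f_i)=0$, then
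\begin{equation}\label{eq:cov}
\mu\big(\widetilde f_i(\cdot\,\alpha(y))\widetilde f_j(\cdot\,\alpha(y'))\big)\ll N^CH_q(b_i/b_j)^{-c}e^{-c|\log(y/y')|}\|f_i\|\|f_j\|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $m_i'b_i\equiv m_ib_1\bmod q$ with $0<|m_im_i'|\le e^\lambda$, and let $g=(q,\prod m_im_i')$. Now divide $m_i$ and $m_i'$ by their greatest common divisor. The congruence still holds modulo $q/g$, and it shows that the new $m_i$ and $m_i'$ are coprime to $q/g$. Let $m_*=\prod m_i'$, choose a unit $b$ modulo $q$ with $m_*b\equiv b_1\bmod q/g$, and put $r_i=m_im_*/m_i'$.

Then $b_i\equiv r_ib\bmod q/g$. Hence $H_q(b_i/b)\le g^2|r_i|$, and
$$b_ia^k/q\equiv r_iba^k/q+\xi_i\pmod1,$$
where $\xi_i\in g^{-1}\Z$ depends only on $a$ modulo $g$. This proves the first assertion.

The left-hand side of \eqref{eq:cov} equals $\mu(f_i(\gamma\cdot h)f_j)$, where
$$\gamma=u(\xi_i)D_{r_i/r_j}u(-\xi_j),\qquad h=D_{r_j/r_i}\alpha(y/y').$$
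Let $\left(\begin{smallmatrix}m&l\\0&m'\end{smallmatrix}\right)$ be the primitive integral multiple of $\gamma$. As an affine map, $\gamma$ sends a real number congruent to $b_ja^k/q$ modulo $1$ to one congruent to $b_ia^k/q$. Thus $m'b_i\equiv mb_j\bmod q$, and $\deg\gamma\ge H_q(b_i/b_j)$. Since $r_i/r_j=m/m'$, we also have $\|\Ad h\|\deg\gamma\gg e^{|\log(y/y')|}$. The better of \eqref{eq:mix} and \eqref{eq:hecke} now gives \eqref{eq:cov}.
\end{proof}

\begin{prop}\label{prop:pair}
Let $s_1,s_2$ be as in Theorem \ref{thm:equi}, with $|k_1|=|k_2|$. Let $f_1,f_2\in\cC(N)$ have mean zero and norm at most $1$. For every character $\chi$ modulo $q$,
$$\EE_a\chi(a)f_1(x_{s_1}(a))f_2(x_{s_2}(a))\ll N^Ce^{-c\lambda}.$$
\end{prop}

\begin{proof}
Let $\eps_1>0$ be small in terms of $\eps$. If $\dist(s_1,s_2)\ge\eps_1T$, we apply \eqref{eq:power} and case (b) or (c) of Lemma \ref{lem:twist}, with $\eps_1$ in place of $\eps$.

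Otherwise we apply Lemma \ref{lem:merge}. On each of $q^{O(\eps_1)}$ classes modulo $g$, the product becomes $f(x_s(a))$ for a single site $s=(k_1,b,y_1)$. The function $f$ has level at most $Nq^{O(\eps_1)}$ and norm $q^{O(\eps_1)}$, and $\mu(f)\ll N^Ce^{-c\lambda}$ by \eqref{eq:cov}. We detect the class by characters, and apply Proposition \ref{prop:one} and \eqref{eq:horo} to $f-\mu(f)$. The total error is $O(N^Cq^{O(\eps_1)-c\eps})$, which is acceptable.
\end{proof}

\section{Joint equidistribution}\label{sec:joint}

\subsection{Reduction to products}

We deduce Theorem \ref{thm:equi} from the following estimate.

\begin{prop}\label{prop:key}
Under the hypotheses of Theorem \ref{thm:equi}, let $N\le\exp(\lambda\cL^{-10n})$, and let $f_1,\dots,f_n\in\cC(N)$ have mean zero and norm at most $1$. For every character $\chi$ modulo $q$,
$$\Big|\EE_a\chi(a)\prod_{i=1}^nf_i(x_{s_i}(a))\Big|\le\exp(-\lambda\cL^{-10n}).$$
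\end{prop}

\begin{lemma}\label{lem:reduce}
Proposition \ref{prop:key} for at most $n$ sites implies Theorem \ref{thm:equi} for $n$ sites.
\end{lemma}

\begin{proof}
Let $N\le Q$. The subset $\{\hgt>Q^3\}$ of $\Gamma_1(N)\backslash G$ has measure $O(Q^{-3})$. So there is a partition of unity $1=\psi_\infty+\sum_z\psi_z$ into $Q^{O(1)}$ functions of norm $Q^{O(1)}$, where $\mu(\psi_\infty)\ll Q^{-3}$ and $\psi_z$ is supported within distance $Q^{-3}$ of the point $z$. If $\|\Psi\|\le Q$, then
$$\Psi(x_1,\dots,x_n)=\sum_{z_1,\dots,z_n}\Psi(z_1,\dots,z_n)\prod_i\psi_{z_i}(x_i)+O\Big(Q^{-2}+Q\sum_i\psi_\infty(x_i)\Big).$$
Write each function of the partition as its mean plus a function of mean zero, and detect $\cA$ by characters. The total error is $O(Q^{-2})+Q^{O(1)}\exp(-\lambda\cL^{-10n})$. Since $\exp(\lambda\cL^{-10n})=Q^{\cL}$, this is at most $Q^{-1}$ for large $q$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

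We use induction on the number of sites. The case of one site follows from Proposition \ref{prop:one} and \eqref{eq:horo}. The case of two sites with $|k_1|=|k_2|$ is Proposition \ref{prop:pair}.

In any other case, label the sites $s_0,\dots,s_n$, where $n\ge1$ and $|k_0|$ is minimal. Then
\begin{equation}\label{eq:weights}
|k_1|+\dots+|k_n|\ge|k_0|+1.
\end{equation}
By induction and Lemma \ref{lem:reduce}, every family of at most $n$ sites satisfying the hypotheses of Theorem \ref{thm:equi} is $e^{\lambda'}$-equidistributed, where $\lambda'=\lambda\cL^{-10n-1}$. We set
$$P=\lfloor\lambda'\cL^{-3}\rfloor,\qquad M=\exp(P/\cL),\qquad J=\lceil\cL^{5/2}\rceil,\qquad\eta=\exp(-P/\cL^4).$$
For large $q$ we have $T^{1/4}\le P\le T$ and $N\le\eta^{-1}=M^{o(1)}$. It suffices to bound the average in the proposition by $9\eta$.

Multiply $f_0$ by a Lipschitz cutoff with values in $[0,1]$, equal to $1$ where $\hgt\le\eta^{-2}$ and to $0$ where $\hgt\ge2\eta^{-2}$. By \eqref{eq:one}, this changes the average by $O(\eta^2)$. We still have $|f_0|\le1$ and $\|f_0\|\ll1$, and we shall not use the mean of $f_0$. Put $W(a)=\prod_{i=0}^nf_i(x_{s_i}(a))$, and suppose for a contradiction that $|\EE_a\chi(a)W(a)|\ge8\eta$.

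\subsubsection*{Step 1: the correlation persists under many dilations}

Let $\Lambda$ be a product of $P$ distinct primes in $[T,T^2]$ which do not divide $q$, so that $\Lambda\le e^{2P\cL}$. The letter $\rho$ will run over the divisors of $\Lambda$. Put
$$Z(a)=\EE_\rho\,\chi(\rho)W(\rho a).$$
We have $\EE_a\chi(a)Z(a)=\EE_a\chi(a)W(a)$ and $|Z|\le1$. Hence the set $\mathcal G=\{a:|Z(a)|\ge4\eta\}$ has density at least $4\eta$.

There are more than $J/\eta$ primes $p\in[M,2M]$ which do not divide $qN\Lambda$. Let $\varpi(a)$ be the proportion of them for which $pa\in\mathcal G$, so that $\EE_a\varpi(a)\ge4\eta$. Among the $J$-tuples of distinct such primes, the proportion with $p_ja\in\mathcal G$ for all $j$ is at least $\max(\varpi(a)-\eta,0)^J$. By convexity, we can therefore fix distinct primes $p_1,\dots,p_J$ such that
\begin{equation}\label{eq:many}
\min_{j\le J}|Z(p_ja)|\ge4\eta\quad\text{for a proportion at least }\eta^J\text{ of the units }a.
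\end{equation}

\subsubsection*{Step 2: passage to Haar measure}

We give vectors indexed by $\rho$ the inner product $\langle V,U\rangle=\EE_\rho V_\rho\overline{U_\rho}$. For $x=(x_1,\dots,x_n)\in G^n$ and $x_0\in G$, define
$$V_j(x)_\rho=\prod_{i=1}^nf_i^{[(\rho p_j)^{k_i}]}(x_i),\qquad \overline{U_j(x_0)_\rho}=\chi(\rho)f_0^{[(\rho p_j)^{k_0}]}(x_0),$$
and
$$\Phi(x)=\sup_{x_0\in G}\ \min_{j\le J}|\langle V_j(x),U_j(x_0)\rangle|.$$
We claim that
\begin{equation}\label{eq:lower}
\mu\{\Phi>3\eta\}\ge\tfrac12\eta^{J+1}=\exp(-O(P\cL^{-3/2})).
\end{equation}

Let $R=\Lambda p_1\cdots p_J$, so that $R\le\exp(O(P\cL^{3/2}))$, and put $R_i=R^{|k_i|}$. Consider the sites $s_i'=(k_i,b_iR_i^{-1},y_i)$. They have the same mutual distances as the $s_i$, so $s_1',\dots,s_n'$ are $e^{\lambda'}$-equidistributed. For $r\mid R$, the number $R_ir^{k_i}$ is an integer dividing $R^{2K}$, and
\begin{equation}\label{eq:dilate}
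f_i(x_{s_i}(ra))=f_i^{[R_ir^{k_i}]}(x_{s_i'}(a)).
\end{equation}
Define
$$\Psi(x)=\max\big(\Phi((D_{R_i}x_iD_{R_i}^{-1})_{i\le n})-3\eta,\ 0\big).$$
This function is invariant under $\Gamma_1(NR^{2K})^n$. Its norm is $O(R^{2K})$, because suprema and minima preserve Lipschitz bounds. Both the level and the norm are at most $e^{\lambda'}$.

By \eqref{eq:dilate}, we have $\Psi(x_{s_1'}(a),\dots,x_{s_n'}(a))\ge\eta$ for every $a$ as in \eqref{eq:many}: in the definition of $\Phi$, take $x_0=D_{R_0}x_{s_0'}(a)D_{R_0}^{-1}$. Hence $\mu(\Psi)\ge\eta^{J+1}-e^{-\lambda'}$. Since $\Psi\le1$ and conjugation by $D_{R_i}$ preserves $\mu$, this proves \eqref{eq:lower}.

In the next two steps we show that $\mu\{\Phi>3\eta\}\le2e^{-P/3}$, which contradicts \eqref{eq:lower}.

\subsubsection*{Step 3: distinct Hecke neighbours give almost orthogonal vectors}

Let $\Gamma=\Gamma(N\Lambda^K)$. For $0\le i\le n$, let $\Gamma_{ij}$ be the subgroup of $\Gamma$ in which $p_j^{|k_i|}$ divides the lower left entry if $k_i>0$, and the upper right entry if $k_i<0$. For every $\rho$, the function $f_i^{[(\rho p_j)^{k_i}]}$ is left invariant under $\Gamma_{ij}$. Moreover $[\Gamma:\Gamma_{ij}]=p_j^{|k_i|}(1+1/p_j)$. Thus $U_j$ is invariant under $\Gamma_{0j}$, and $V_j$ under $\Delta_j:=\Gamma_{1j}\times\dots\times\Gamma_{nj}$. By \eqref{eq:weights},
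\begin{equation}\label{eq:index}
[\Gamma:\Gamma_{0j}]\le(3M)^{|k_0|},\qquad[\Gamma^n:\Delta_j]\ge M^{|k_0|+1}.
\end{equation}

Call $x\in G^n$ \emph{good} if
$$|\langle V_j(\gamma x),V_j(\gamma'x)\rangle|\le\eta^2$$
for all $j$ and all $\gamma,\gamma'\in\Gamma^n$ with $\Delta_j\gamma\ne\Delta_j\gamma'$. This property is invariant under $\Gamma^n$. We claim that
\begin{equation}\label{eq:good}
\mu\{x\text{ is not good}\}\le e^{-P/3}.
\end{equation}

Fix $j,\gamma,\gamma'$, and write $p=p_j$. The conjugates of $\gamma_i$ and $\gamma_i'$ by $D_{\rho^{k_i}}$ lie in $\SL(2,\Z)$; call them $\delta_{i\rho}$ and $\delta_{i\rho}'$. Then the inner product equals $\EE_\rho F_\rho(x)$, where
$$F_\rho(x)=\prod_{i=1}^nh_{i\rho}^{[\rho^{k_i}]}(x_i),\qquad h_{i\rho}=f_i^{[p^{k_i}]}(\delta_{i\rho}\,\cdot)\,\overline{f_i^{[p^{k_i}]}(\delta_{i\rho}'\,\cdot)}.$$
Each $h_{i\rho}$ is bounded by $1$ and is invariant under the normal subgroup $\Gamma(Np^K)$, whose level does not involve $\Lambda$.

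For at least one $i$ we have $\Gamma_{ij}\gamma_i\ne\Gamma_{ij}\gamma_i'$. For this $i$, the matrix $D_{p^{k_i}}\delta_{i\rho}\delta_{i\rho}'^{-1}D_{p^{k_i}}^{-1}\in\SL(2,\Q)$ is not $p$-integral, so it has degree at least $p^2$. Since $\mu(f_i)=0$, \eqref{eq:hecke} gives
$$|\mu(F_\rho)|\le|\mu(h_{i\rho})|\ll N^CM^{-c}.$$
In particular $|\mu(F_\rho)|\le\eta^2/2$ for all $\rho$.

Next, \eqref{eq:hecke} applied in each coordinate shows that the covariance of $F_\rho$ and $F_{\rho'}$ is $O((NM)^C(\deg D_{\rho/\rho'})^{-c})$. So the variance of $\EE_\rho F_\rho$ is
$$\ll M^C\prod_{p'\mid\Lambda}\frac{1+p'^{-c}}2\le M^C(2/3)^P.$$
We apply Chebyshev's inequality, and sum over the $M^{O(1)}$ choices of $j$ and of the two cosets. Since $M=e^{o(P)}$ and $\log(3/2)>1/3$, this proves \eqref{eq:good}.

\subsubsection*{Step 4: counting}

Let $x$ be good, and let $U$ be a vector with entries bounded by $1$. Suppose that $|\langle V_j(\gamma x),U\rangle|\ge2\eta$ for $B$ of the cosets $\Delta_j\gamma$. Multiply these $B$ vectors by suitable phases and add them. Cauchy--Schwarz gives $(2\eta B)^2\le B+\eta^2B^2$, so that
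\begin{equation}\label{eq:list}
B\le\eta^{-2}.
\end{equation}
This is the Johnson bound of coding theory.

The vectors $U_j(x_0)$ vanish unless $\hgt(x_0)\le(\Lambda M)^C$, by the cutoff on $f_0$. Their entries have Lipschitz constant $O((\Lambda M)^K)$, and $\Gamma$ has index at most $(\Lambda M)^C$ in $\SL(2,\Z)$. Hence there is a set $\mathcal N\subset G$ of at most $(\Lambda M)^C=\exp(O(P\cL))$ points with the following property. Whenever some $U_j(x_0)$ is non-zero, there are $z\in\mathcal N$ and $\gamma_0\in\Gamma$ such that all entries of all the vectors $U_j(x_0)-U_j(\gamma_0z)$ are at most $\eta$ in absolute value.

Put $\mathcal U_{j,z}=\{U_j(\gamma_0z):\gamma_0\in\Gamma\}$. By \eqref{eq:index}, this set has at most $(3M)^{|k_0|}$ elements. If $\Phi(x)>3\eta$, then for some $z\in\mathcal N$ we have
\begin{equation}\label{eq:event}
\max_{U\in\mathcal U_{j,z}}|\langle V_j(x),U\rangle|\ge2\eta\qquad\text{for all }j\le J.
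\end{equation}

Let $\Gamma'=\Gamma(NR^K)$, and let $\gamma$ be uniformly distributed in $(\Gamma/\Gamma')^n$. Since $\Gamma/\Gamma'\simeq\prod_j\SL(2,\Z/p_j^K\Z)$, the cosets $\Delta_j\gamma$, $j\le J$, are independent and uniformly distributed. Fix a good $x$ and a point $z\in\mathcal N$. By \eqref{eq:index} and \eqref{eq:list}, the probability that $\gamma x$ satisfies \eqref{eq:event} is at most
$$\Big(\frac{(3M)^{|k_0|}\eta^{-2}}{M^{|k_0|+1}}\Big)^J\le M^{-J/2}\le\exp(-\tfrac12P\cL^{3/2}).$$
Left multiplication by $\gamma$ preserves the Haar measure on $(\Gamma'\backslash G)^n$. We sum over $z$, integrate over $x$, and use \eqref{eq:good}. This gives
$$\mu\{\Phi>3\eta\}\le e^{-P/3}+\exp\big(O(P\cL)-\tfrac12P\cL^{3/2}\big)\le2e^{-P/3},$$
contradicting \eqref{eq:lower} for large $q$. Proposition \ref{prop:key} and Theorem \ref{thm:equi} follow. \qed

\section{Normal distribution}\label{sec:normal}

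We now prove Theorem \ref{thm:main}. We may assume that all forms in $\cF$ have level $N_0$, and that $\theta\ge1/2$. Let $f_1,\dots,f_n$ be real parts of complex linear combinations of the $f_\phi$, and put
$$S=\sum_{j=1}^nI_{f_j}(b_ja^{k_j}/q),\qquad V=2\sum_{j=1}^n\sigma(f_j,f_j).$$
By \eqref{eq:period}, Lemma \ref{lem:var} and polarization, it suffices to show that the moments of $S/\sqrt T$ converge to those of a centered normal variable of variance $V$.

We split the range of $a$ into classes modulo $(q,N_0)$, and work on one of the resulting cosets $\cA$. By Lemma \ref{lem:split},
$$S=\sum_{j=1}^{2n}\int_0^TX_j(t)\,dt+O(1),\qquad X_j(t):=f_j(x_{(k_j,b_j,e^{-t})}(a)),$$
where $k_{n+j}=-k_j$, $b_{n+j}=vb_j^{-1}$ and $f_{n+j}=f_j^*$. Since the original exponents are positive, \eqref{eq:hyp} holds for all $2n$ indices. Moreover $\sum_{j\le2n}\sigma(f_j,f_j)=V$. For $0<\eps<1/4$, let
$$S_\eps=\sum_{j=1}^{2n}\int_{\eps T}^{(1-\eps)T}X_j(t)\,dt.$$

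\subsection{Truncation}

\begin{lemma}\label{lem:trunc}
For each fixed even $\ell\ge2$, we have $\|S-S_\eps\|_{L^\ell(\cA)}\ll\sqrt{\eps T}+\cL$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Let $1\le t_0\le T$ and $0\le h\le c_0t_0$, where $c_0>0$ is a small constant. The function
$$F(x)=\Big(\int_0^hf_j(x\alpha(e^{-t}))\,dt\Big)^\ell$$
has bounded level and norm $O((1+h)^\ell e^h)$. By Lemma \ref{lem:cum}, all cumulants of the inner integral are $O(h)$, and the first one vanishes. Hence $\mu(F)\ll(1+h)^{\ell/2}$. Now \eqref{eq:one} with $y=e^{-t_0}$ gives
$$\Big\|\int_{t_0}^{t_0+h}X_j(t)\,dt\Big\|_{L^\ell(\cA)}\ll(1+h)^{1/2}.$$
The interval $[(1-\eps)T,T]$ is a union of $O(1)$ such intervals. The interval $[1,\eps T]$ is a union of $O(\cL)$ of them, with geometrically decreasing lengths. The lemma follows from Minkowski's inequality.
\end{proof}

It remains to show that, for fixed $\eps$, the moments of $S_\eps/\sqrt T$ converge to those of a centered normal variable of variance $(1-2\eps)V$. We may pass to subsequences in doing so.

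\subsection{Grouping the multipliers}

Pass to a subsequence along which $\cL^{-1}\log\log H_q(b_i/b_j)$ converges, for each pair $i\ne j$ with $k_i=k_j$. Choose $\theta<\theta'<\theta''<1$ such that none of the limits lies in $[\theta',\theta'']$. For large $q$, the relation
$$k_i=k_j\quad\text{and}\quad\log H_q(b_i/b_j)\le T^{\theta'}$$
is then an equivalence relation on $\{1,\dots,2n\}$. We call its classes \emph{blocks}.

Apply Lemma \ref{lem:merge} to each block, and split $\cA$ into classes modulo the least common multiple of the resulting divisors $g$. It is enough to prove the convergence of moments uniformly on each of the new cosets $\cA'$, which have index $\exp(O(T^{\theta'}))$. On $\cA'$ we have
$$X_j(t)=\widetilde f_j(x_{(k_j,b_j',e^{-t})}(a)),$$
where $b_j'$ depends only on the block of $j$, and $\widetilde f_j$ has level and norm $\exp(O(T^{\theta'}))$. If $i$ and $j$ lie in different blocks and $k_i=k_j$, then $\log H_q(b_i'/b_j')\ge\frac12T^{\theta''}$.

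We compare the $X_j(t)$ with a model. Attach to the blocks independent Haar distributed points, on a sufficiently deep congruence quotient. Put $X_j^\circ(t)=\widetilde f_j(x\alpha(e^{-t}))$, where $x$ is the point attached to the block of $j$. Define $S_\eps^\circ$ from the $X_j^\circ$ in the same way as $S_\eps$.

\subsection{Computation of the cumulants}

\begin{lemma}\label{lem:model}
Fix $\ell\ge1$. Uniformly for $j_1,\dots,j_\ell\le2n$ and $t_1,\dots,t_\ell\in[\eps T,(1-\eps)T]$, we have on $\cA'$
$$\kappa\big(X_{j_1}(t_1),\dots,X_{j_\ell}(t_\ell)\big)=\kappa\big(X^\circ_{j_1}(t_1),\dots,X^\circ_{j_\ell}(t_\ell)\big)+O(e^{-\sqrt T}).$$
\end{lemma}

\begin{proof}
Fix $\ell^2+2$ distinct exponents in $(\theta',\theta'')$. There are two consecutive ones, $\vartheta<\vartheta'$, such that no difference $|t_i-t_{i'}|$ lies in $(T^\vartheta,T^{\vartheta'}]$. Put $i$ and $i'$ in the same \emph{cluster} if $j_i$ and $j_{i'}$ lie in the same block and $|t_i-t_{i'}|\le T^\vartheta$. This is an equivalence relation for large $q$.

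In each cluster, choose one of the sites $(k_{j_i},b_{j_i}',e^{-t_i})$. All variables of the cluster are functions of this site, of level and norm $\exp(O(T^\vartheta))$. The chosen sites have mutual distances at least $T^{\vartheta'}$. By Theorem \ref{thm:equi} they are $Q$-equidistributed with $Q=\exp(T^{\vartheta'}\cL^{-O(1)})$, which exceeds all the levels and norms involved, as well as the index of $\cA'$. So, up to $O(1/Q)$, all joint moments are those obtained by giving the clusters independent Haar distributed points.

If there is only one cluster, this proves the lemma. Otherwise the left-hand side is $O(1/Q)$. The cumulant on the right vanishes if two different blocks occur. If only one block occurs, two of the times differ by more than $T^{\vartheta'}$, and this cumulant is $O(\exp(-cT^{\vartheta'}))$ by Lemma \ref{lem:cum}.
\end{proof}

Let $\kappa_\ell$ denote the $\ell$-th cumulant of a random variable. By multilinearity and Lemma \ref{lem:model},
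$$\kappa_\ell(S_\eps)=\kappa_\ell(S_\eps^\circ)+o(1).$$
We have $\kappa_1(S^\circ_\eps)=0$. Next, we can write $\widetilde f_j=h_j(\cdot\,\alpha(1/|r_j|))$, where $h_j$ is a congruence function of norm $O(1)$. Since Lemma \ref{lem:cum} is uniform in the level, it gives $\kappa_\ell(S_\eps^\circ)\ll T$ for every $\ell\ge2$.

In $\kappa_2(S^\circ_\eps)$, the diagonal term of index $j$ equals $(1-2\eps)T\sigma(f_j,f_j)+O(1)$, by \eqref{eq:mix}. A pair of indices in different blocks contributes nothing. A pair $i\ne j$ in the same block contributes $O(TH_q(b_i/b_j)^{-c})$ by \eqref{eq:cov}, which is $o(T)$ by \eqref{eq:hyp}.

Thus the second cumulant of $S_\eps/\sqrt T$ tends to $(1-2\eps)V$ and all the others tend to $0$, uniformly in $\cA'$. This is the required convergence of moments. Letting $\eps\to0$ and using Lemma \ref{lem:trunc}, we obtain Theorem \ref{thm:main}. \qed

\section{Arithmetic applications}\label{sec:appl}

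\begin{proof}[Proof of Corollary \ref{cor:any}]
Pass to a subsequence along which each ratio $b_i/b_j$ with $k_i=k_j$ either has height tending to infinity, or is congruent modulo $q$ to a fixed rational number. The second alternative defines an equivalence relation. In each class we can write $b_j\equiv r_jb$, with one unit $b$ and fixed non-zero integers $r_j$.

For $r>0$, $L_\phi(rx)$ is the central value at $x$ of the cusp form $\phi(rz)$. Also $L_\phi(-x)$ is the conjugate of the central value at $x$ of $\overline{\phi(-\overline z)}$. So the family \eqref{eq:vectors} is a fixed real linear function of a family to which Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
Let $b\in\mathcal H$, and suppose that $m'b\equiv m\bmod q$ with $0<|mm'|<q^{1/h}$. Then $m^h\equiv m'^h\bmod q$, so $m=\pm m'$ and $b=\pm1$. Hence a set of representatives $b_1,\dots,b_{h/2}$ of $\mathcal H/\{\pm1\}$ satisfies \eqref{eq:hyp}.

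Since the coefficients are real, the sum in the corollary equals $\sum_j2\operatorname{Re}L_\phi(ab_j/q)$. After division by $\sqrt T$, its $h/2$ terms converge to independent centered normal variables of variance $4c(\phi,\phi)$, by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wide}]
For $\chi\ne\mathbf 1$ we have the Birch--Stevens formula
$$\sum_\beta\overline\chi(\beta)L_\phi(\beta/q)=\tau(\overline\chi)L(\phi,\chi,1/2).$$
Therefore
$$L_\phi(b_ja^{k_j}/q)-E=\sum_{\chi\ne\mathbf 1}M_j(\chi)\chi(a)^{k_j},$$
where $E=\EE_aL_\phi(a/q)$. By orthogonality, the sum in the corollary equals
$$\EE_a\prod_{j=1}^n|L_\phi(b_ja^{k_j}/q)-E|^2.$$
Theorem \ref{thm:main} shows that $E=o(\sqrt T)$, and that this moment is asymptotic to $(2c(\phi,\phi)T)^n$.
\end{proof}

\end{document}
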